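\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\K}{\mathscr K}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{Universal connections, global gauges and traces for curvature in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric connection with curvature in $L^p$, $1<p<\infty$, is shown to be induced by a map into a Grassmannian whose $2p$-energy is comparable to the $L^p$ energy of the curvature. It is also a direct summand of a connection having a global connection form controlled in $\dot W^{1,p}\cap L^{2p}$. The estimates are linear, hold in every dimension and require no smallness. Gauge-invariant trace and extension theorems for sections of non-linear bundles follow, with no pointwise bound on the curvature.
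\end{abstract}

\maketitle

\section{Introduction}

A \emph{metric connection} on the bundle $\R^d\times F$, where $F\cong\R^m$ is a Euclidean space, is given by a covariant derivative $\D_\Gamma=\D+\Gamma$ whose \emph{connection form} $\Gamma$ takes its values in $\Lin(\R^d,\mathfrak o(F))$. The size of $\Gamma$ depends on the gauge, whereas that of the \emph{curvature} $\K_\Gamma=\dd\Gamma+\Gamma\wedge\Gamma$ does not. Gagliardo's trace theorem \cite{Ga} was carried over to the Sobolev spaces defined by $\D_\Gamma$ by Nguyen and Van Schaftingen \cite{NVS} in the abelian case and by Van Schaftingen and Winter \cite{VSW} in general, with estimates depending on $\|\K_\Gamma\|_{L^\infty}$. In the Yang--Mills and Yang--Mills--Higgs problems that motivate these spaces, however, only an integral $\int|\K_\Gamma|^p$ is controlled.

What such an integral says about a connection is a basic question of gauge theory. By Uhlenbeck's theorem \cite{Uh}, if $p\ge d/2$ and the curvature is small in $L^{d/2}$ on a ball, there is a gauge on this ball in which the $W^{1,p}$ norm of $\Gamma$ is controlled by $\|\K_\Gamma\|_{L^p}$. For $p=2$ and $d>4$, smallness in a Morrey space can be used instead \cite{MR,TT}. Without smallness the statement is false. Petrache and Rivi\`ere \cite{PR} obtained as a substitute, for $SU(2)$ in dimension four, possibly singular global gauges in which $\Gamma$ is controlled in $L^{4,\infty}$.

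We answer this question, for every dimension and every size of the energy, in terms of the \emph{universal connection}. Let us call \emph{frame} a map $\Psi\colon\R^d\to\Lin(\R^N,F)$ such that $\Psi\Psi^*=\id_F$ and $\Psi\in W^{1,q}_\loc$ for every $q<\infty$; in particular, frames are continuous. The map $\Psi^*$ embeds the bundle isometrically in $\R^d\times\R^N$, and the projection $P=\Psi^*\Psi$ on its image is a map into the Grassmannian of $m$-planes of $\R^N$. The frame \emph{induces} $\Gamma$ when $\D_\Gamma U=\Psi\,\D(\Psi^*U)$ for every section $U$, that is, when $\Gamma=\Psi\,\D\Psi^*$. The connection is then the pull-back by $P$ of the universal connection, and
\begin{equation}\label{eq:gauss}
 \D_\Gamma\Psi=\Psi\,\D P,\qquad \K_\Gamma=\Psi\,(\D P\wedge\D P)\,\Psi^* .
\end{equation}
Narasimhan and Ramanan \cite{NR} proved that every smooth connection is induced by some frame. Their construction starts from local connection forms and gives no bound in terms of the curvature. Our first result says that the inequality $|\K_\Gamma|\le C|\D P|^2$ contained in \eqref{eq:gauss} can always be reversed in $L^p$.

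\begin{theorem}\label{thm:universal}
Let $d\ge2$, $m\ge1$ and $1<p<\infty$. There exist $N$ and $C$, depending only on $d$, $m$ and $p$, such that every locally Lipschitz connection form $\Gamma$ on $\R^d$ with $\K_\Gamma\in L^p$ is induced by a frame $\Psi\colon\R^d\to\Lin(\R^N,F)$ for which $P=\Psi^*\Psi$ satisfies
\[
 \frac1C\int_{\R^d}|\K_\Gamma|^p\le\int_{\R^d}|\D P|^{2p}\le C\int_{\R^d}|\K_\Gamma|^p .
\]
\end{theorem}

For instance, the Yang--Mills energy of a connection is comparable to the least $4$-energy of a map into the Grassmannian that induces it. A version for arbitrary bundles over a closed manifold is given in Theorem~\ref{thm:manifold}.

Our second result, on which the first one rests, says that Uhlenbeck's estimate holds globally and unconditionally once a complementary connection is added.

\begin{theorem}\label{thm:gauge}
Let $d\ge2$, $m\ge1$ and $1<p<\infty$. There exist $N$ and $C$, depending only on $d$, $m$ and $p$, with the following property. For every locally Lipschitz connection form $\Gamma$ on $\R^d$ with $\K_\Gamma\in L^p$, there are a frame $\Psi\in C^1(\R^d,\Lin(\R^N,F))$ and an $\mathfrak o(N)$-valued connection form $\widetilde\Gamma\in\bigcap_{q<\infty}W^{1,q}_\loc$ such that
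\begin{equation}\label{eq:summand}
 \D_{\widetilde\Gamma}(\Psi^*U)=\Psi^*\D_\Gamma U\qquad\text{for every section }U
\end{equation}
and, with $P=\Psi^*\Psi$,
\begin{equation}\label{eq:gauge}
 \|\D\widetilde\Gamma\|_{L^p}+\|\widetilde\Gamma\|_{L^{2p}}^2+\|\D^2P\|_{L^p}+\|\D P\|_{L^{2p}}^2\le C\|\K_\Gamma\|_{L^p}.
\end{equation}
\end{theorem}

By \eqref{eq:summand}, $\widetilde\Gamma$ is the direct sum of $\Gamma$ and of a metric connection on the orthogonal complement, written in a global gauge without singularities. The complement cannot be dispensed with: on $\R^4$, a connection form in $\dot W^{1,2}\cap L^4$ satisfies $\int\tr(\K\wedge\K)=0$, which an instanton does not. By \eqref{eq:gauge}, a sequence of connections of bounded energy is represented by pairs $(P,\widetilde\Gamma)$ that are weakly precompact in $W^{2,p}_\loc\times W^{1,p}_\loc$, even in the supercritical dimensions $d>2p$.

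Both statements are gauge-invariant: a gauge transformation $\phi$ replaces $\Psi$ by $\phi\Psi$ and leaves $P$ and $\widetilde\Gamma$ unchanged.

Frames turn sections into ordinary maps. We use this to obtain a trace theory for the non-linear bundles of the Yang--Mills--Higgs energies. Let $G\subseteq O(F)$ be a closed subgroup with Lie algebra $\mathfrak g$, and let $\N\subset F$ be a compact connected $G$-invariant submanifold without boundary.

\begin{theorem}\label{thm:trace}
Let $n\ge1$, $1<q<\infty$ and $1<p\le2q$, and assume that $\pi_j(\N)$ is trivial for $1\le j\le p-1$. There is $C=C(n,p,q,F,G,\N)$ with the following property. Let $\Gamma$ be a smooth $\mathfrak g$-valued connection form on $\R^n\times[0,\infty)$ with $\K_\Gamma\in L^q$, let $B\subset\R^n$ be a ball of radius $r$, and set
\[
 Q=B\times(0,r),\qquad \mathscr E=r^{(n+1)(1-\frac p{2q})}\|\K_\Gamma\|_{L^q(\R^{n+1}_+)}^{p/2}.
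\]
\begin{enumerate}
\item[(i)] The trace $u$ on $B$ of any $U\in W^{1,p}(Q,\N)$ satisfies
\[
 |u|_{W^{1-1/p,p}_\Gamma(B)}^p\le C\Bigl(\int_Q|\D_\Gamma U|^p+\mathscr E\Bigr).
\]
\item[(ii)] Every measurable $u\colon B\to\N$ with finite seminorm is the trace of some $U\in W^{1,p}(Q,\N)$ such that
\[
 \int_Q|\D_\Gamma U|^p\le C\bigl(|u|_{W^{1-1/p,p}_\Gamma(B)}^p+\mathscr E\bigr).
\]
\end{enumerate}
\end{theorem}

The seminorm is that of \cite{VSW}:
\[
 |u|_{W^{1-1/p,p}_\Gamma(B)}^p=\iint_{B\times B}\frac{|u(x)-R^\Gamma(x,y)u(y)|^p}{|x-y|^{n+p-1}}\dd x\dd y,
\]
where $R^\Gamma(x,y)$ is the parallel transport from $y$ to $x$ along the segment. The case $p=q=2$ is that of the energy $\int|\K_\Gamma|^2+|\D_\Gamma U|^2$ with any simply connected fibre. For $\Gamma=0$, (ii) is the extension theorem of Hardt and Lin \cite{HL}. A topological assumption is needed already then; the sharp one, found in \cite{VS}, is weaker than ours, and we do not know whether it suffices here.

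The proof of Theorem~\ref{thm:gauge} involves no non-linear gauge fixing. Around each point we select the scale at which a potential of the curvature reaches a small threshold. At that scale there are $m$ covariantly harmonic sections that are almost orthonormal at the point. Instead of patching these local systems together, which meets topological obstructions, we juxtapose them (Section~\ref{s:glue}). This gives infinitely many sections with pointwise bounds (Section~\ref{s:frames}), and random linear combinations reduce their number to $N$ (Section~\ref{s:gauge}). Theorem~\ref{thm:universal} is then reduced to an abelian problem by the convexity of the set of induced connection forms, as in \cite{NR}, and that problem is solved in Section~\ref{s:universal}. Traces are treated in Section~\ref{s:trace} and manifolds in Section~\ref{s:manifold}.

\section{Covariant derivatives, transport and weights}

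We write $a\lesssim b$ when $a\le Cb$ for a constant $C$ depending only on the parameters allowed in the theorem being proved, and $a\simeq b$ when $a\lesssim b\lesssim a$. Linear maps carry the Hilbert--Schmidt norm. Pointwise inequalities involving derivatives or weights are meant almost everywhere.

\subsection{Covariant derivatives}
Let $\Gamma$ be locally Lipschitz and let $\HH$ be a separable Hilbert space. A map $U$ into $\Lin(\HH,F)$ is viewed as a family of sections, on which $\D_\Gamma$ acts column by column. Frames with values in $\Lin(\HH,F)$ are defined as above. We write $\D_{\Gamma,i}=\partial_i+\Gamma_i$ and $\Delta_\Gamma=\sum_i\D_{\Gamma,i}^2$. Since $\Gamma$ is skew-symmetric,
\begin{equation}\label{eq:leibniz}
 \D(V^*U)=(\D_\Gamma V)^*U+V^*\D_\Gamma U .
\end{equation}
Since $[\D_{\Gamma,i},\D_{\Gamma,j}]=(\K_\Gamma)_{ij}$, the $1$-form $\omega=V^*\D_\Gamma U$ satisfies
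\begin{equation}\label{eq:hodge}
 \Div\omega=(\D_\Gamma V)^*\cdot\D_\Gamma U+V^*\Delta_\Gamma U,\qquad
 \dd\omega=(\D_\Gamma V)^*\wedge\D_\Gamma U+V^*\K_\Gamma U .
\end{equation}
If $\Gamma$ is $\mathfrak g$-valued and $f$ is a smooth $G$-equivariant map, then
\begin{equation}\label{eq:chain}
 \D_\Gamma(f(U))=\D f(U)[\D_\Gamma U],\qquad
 \Delta_\Gamma(f(U))=\D f(U)[\Delta_\Gamma U]+\D^2f(U)[\D_\Gamma U,\D_\Gamma U].
\end{equation}

\subsection{Parallel transport}
For $\Gamma$ and $U$ of class $C^1$ we shall use the following estimates from \cite[\S2.3 and \S2.4]{VSW}, whose method goes back to \cite{CVS}. The last one is obtained there in the course of the proof of the holonomy bound, and $T_{x,y,z}$ denotes the triangle with vertices $x,y,z$:
\begin{gather}
 |U(x)-R^\Gamma(x,y)U(y)|\le|x-y|\int_0^1|\D_\Gamma U(x+t(y-x))|\dd t,\label{eq:ftc}\\
 |\D_\Gamma(R^\Gamma(\cdot,y))(x)|\lesssim|x-y|\int_0^1|\K_\Gamma(x+t(y-x))|\dd t,\label{eq:radial}\\
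 |R^\Gamma(x,y)R^\Gamma(y,z)-R^\Gamma(x,z)|\lesssim\int_{T_{x,y,z}}|\K_\Gamma| .\label{eq:holonomy}
\end{gather}

\subsection{Weights and their potentials}
Let $M$ be the uncentred Hardy--Littlewood maximal operator. For $f\in L^p$ and $s=(1+p)/2$, the function $f^\star=(M|f|^s)^{1/s}$ satisfies
\begin{equation}\label{eq:CR}
 |f|\le f^\star,\qquad Mf^\star\le Af^\star,\qquad\|f^\star\|_{L^p}\lesssim\|f\|_{L^p},
\end{equation}
with $A=A(d,p)\ge1$, by the theorem of Coifman and Rochberg \cite{CR} and the maximal theorem. If moreover $f\in L^q_\loc$ with $p\le q\le\infty$, then $f^\star\in L^q_\loc$.

We call \emph{weight} a positive, locally bounded function $W$ such that $MW\le AW$, and we write $W_\rho(x)=\fint_{B_\rho(x)}W$. Weights are doubling, and $W_\rho\lesssim W$.

Fix a smooth radial probability density $\psi$ supported in $B_1$, and write $\psi_k=2^{-kd}\psi(2^{-k}\cdot)$. By Newton's theorem, the equation $\Delta\varphi=\psi_1-\psi$ has a smooth radial solution supported in $B_2$. It is radially non-increasing, so that $\varphi\ge0$ and $\varphi(0)>0$. With $\varphi_k=2^{-kd}\varphi(2^{-k}\cdot)$, we set
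\[
 w_k=4^k\varphi_k*W,\qquad\kappa_k=\sum_{l\le k}w_l,\qquad\kappa_\infty=\sum_{l\in\Z}w_l .
\]
By doubling,
\begin{equation}\label{eq:wk}
 w_k\simeq4^kW_{2^k},\qquad w_{k+1}\simeq w_k,\qquad 2^k|\D w_k|+4^k|\D^2w_k|\lesssim w_k .
\end{equation}
Each $\kappa_k$ is continuous, and $\kappa_\infty$ is either identically infinite or finite and continuous. Splitting a sum as in Hedberg's inequality \cite{He}, we get
\begin{equation}\label{eq:hedberg}
 \sum_{l\le k}2^{-l}w_l\lesssim\sum_{l\in\Z}2^{-l}\min\{4^lW,\kappa_k\}\lesssim\sqrt{W\kappa_k}.
\end{equation}
Moreover, the sum defining $\Delta\kappa_k$ telescopes to $\psi_{k+1}*W-W$. Hence
\begin{equation}\label{eq:kappa}
 \kappa_k\lesssim4^kW,\qquad|\D\kappa_k|^2\lesssim W\kappa_k,\qquad|\Delta\kappa_k|\lesssim W .
\end{equation}
The last two bounds also hold for $\kappa_\infty$ when it is finite.

\section{Juxtaposition of local sections}\label{s:glue}

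The following proposition will be used twice.

\begin{proposition}\label{prop:glue}
Let $W$ be a weight. Assume that for every $k\in\Z$ and every ball $B$ of radius $2^k$ there is a locally Lipschitz map $U_B\colon B\to\Lin(\HH_B,F)$ such that, on $B\cap\{\kappa_k\le1\}$,
\begin{equation}\label{eq:local}
 (1-C\sqrt{\kappa_k})\,\id_F\le U_BU_B^*\le\id_F,\qquad|\D_\Gamma U_B|\le C(2^{-k}+\sqrt W).
\end{equation}
If $\kappa_\infty$ is finite, assume also that $\HH_B=F$. Then there is a locally Lipschitz map $\Xi\colon\R^d\to\Lin(\ell^2,F)$ such that
\begin{equation}\label{eq:Xi}
 \Xi\Xi^*\simeq\id_F,\qquad|\D_\Gamma\Xi|^2\lesssim W .
\end{equation}
If in addition $\Delta_\Gamma U_B=0$ for every $B$, then $|\Delta_\Gamma\Xi|\lesssim W$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$ with $C\sqrt{2\varepsilon}\le1/2$. By \eqref{eq:wk}, there is a constant $\Lambda\ge1$ such that $\kappa_{k+1}\le\Lambda\kappa_k$. Take smooth functions $\zeta$ and $\zeta_\infty$ with values in $[0,1]$, compactly supported in $(0,2\varepsilon)$ and $[0,2\varepsilon)$ and equal to $1$ on $[\varepsilon/(2\Lambda),\varepsilon]$ and $[0,\varepsilon]$ respectively. Set
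\[
 \chi_k=\sqrt{w_k}\,\zeta(\kappa_k),\qquad\chi_\infty=\zeta_\infty(\kappa_\infty),
\]
with $\chi_\infty=0$ if $\kappa_\infty$ is infinite. Let $S_k=\{\kappa_k\in\operatorname{supp}\zeta\}$. By the definition of $\kappa_k$,
\begin{equation}\label{eq:sumw}
 \sum_{k\in\Z}w_k\mathbf 1_{S_k}\le2\varepsilon .
\end{equation}
If $\kappa_\infty(x)\le\varepsilon$, then $\chi_\infty(x)=1$. Otherwise there is a last $k$ with $\kappa_k(x)\le\varepsilon$. It satisfies $\kappa_k(x)\ge\varepsilon/\Lambda$, so that $\sum_l\chi_l(x)^2\ge\kappa_k(x)-\varepsilon/(2\Lambda)\ge\varepsilon/(2\Lambda)$. Thus
\begin{equation}\label{eq:partition}
 \chi_\infty^2+\sum_{k\in\Z}\chi_k^2\simeq1 .
\end{equation}

For each $k$, cover $\R^d$ by a family $\mathcal B_k$ of balls of radius $2^k$ with bounded overlap, and take $\eta_B\in C^\infty_c(B)$ with $\sum_{B\in\mathcal B_k}\eta_B^2=1$ and $2^k|\D\eta_B|+4^k|\D^2\eta_B|\lesssim1$. On $S_k$ we have $4^{-k}\lesssim W$ by \eqref{eq:kappa}. Therefore \eqref{eq:wk} and \eqref{eq:kappa} give
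\begin{equation}\label{eq:cutoff}
 |\D(\chi_k\eta_B)|\lesssim\sqrt{w_kW}\,\mathbf 1_{S_k\cap B},\qquad
 |\Delta(\chi_k\eta_B)|\lesssim\sqrt{w_k}\,W\mathbf 1_{S_k\cap B},
\end{equation}
as well as $|\D\chi_\infty|^2+|\Delta\chi_\infty|\lesssim W$.

If $\kappa_\infty$ is finite, then by the Arzel\`a--Ascoli theorem a subsequence of $U_{B_{2^k}(0)}$ converges locally uniformly on the open set $\{\kappa_\infty<1\}$ as $k\to\infty$. The limit $U_\infty$ satisfies \eqref{eq:local} with $k=\infty$, and $\Delta_\Gamma U_\infty=0$ if this equation holds for every $U_B$.

Let $\Xi$ be the block row whose blocks are $\chi_\infty U_\infty$ and the maps $\chi_k\eta_BU_B$ for $k\in\Z$ and $B\in\mathcal B_k$. The choice of $\varepsilon$ and \eqref{eq:partition} give $\Xi\Xi^*\simeq\id_F$. On $S_k\cap B$ we have $|\D_\Gamma U_B|\lesssim\sqrt W$. By \eqref{eq:cutoff}, the covariant derivative of the corresponding block is $\lesssim\sqrt{w_kW}\,\mathbf 1_{S_k\cap B}$. When $\Delta_\Gamma U_B=0$, we also have
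\[
 |\Delta_\Gamma(\chi_k\eta_BU_B)|=|\Delta(\chi_k\eta_B)U_B+2\D(\chi_k\eta_B)\cdot\D_\Gamma U_B|\lesssim\sqrt{w_k}\,W\mathbf 1_{S_k\cap B}.
\]
The block $\chi_\infty U_\infty$ is estimated in the same way. We conclude by summing the squares of these bounds with \eqref{eq:sumw}.
\end{proof}

\section{Pointwise estimates on sections}\label{s:frames}

This section is devoted to the following pointwise counterpart of Theorem~\ref{thm:gauge}.

\begin{proposition}\label{prop:pointwise}
If $W$ is a weight and $|\K_\Gamma|\le W$, there is a locally Lipschitz map $\Xi\colon\R^d\to\Lin(\ell^2,F)$ such that
\[
 \Xi\Xi^*\simeq\id_F,\qquad|\D_\Gamma\Xi|^2+|\Delta_\Gamma\Xi|\lesssim W .
\]
\end{proposition}

We first control one derivative, by averaging parallel transports.

\begin{lemma}\label{lem:first}
If $W$ is a weight, $\inf W>0$ and $|\K_\Gamma|\le W$, there is a locally Lipschitz frame $\Theta\colon\R^d\to\Lin(\ell^2,F)$ such that $|\D_\Gamma\Theta|^2\lesssim W$.
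\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r=2^k$. For $x,z\in B$, set
\[
 U(x,z)=\fint_BR^\Gamma(x,y)R^\Gamma(y,z)\dd y .
\]
By \eqref{eq:radial}, \eqref{eq:wk} and \eqref{eq:hedberg},
\begin{equation}\label{eq:first1}
 |\D_\Gamma(U(\cdot,z))(x)|\lesssim\int_0^{2r}\fint_{B_\rho(x)}|\K_\Gamma|\dd\rho\lesssim\sqrt{W(x)\kappa_k(x)} .
\end{equation}
We parametrise $T_{x,y,z}$ by $x+s((1-t)y+tz-x)$, with $s,t\in[0,1]$; the area element is at most $4r^2s$. If $y$ and $z$ are independent and uniformly distributed in $B$, the point $(1-t)y+tz$ has a density bounded by $2^d\mathbf 1_B/|B|$. Hence, by \eqref{eq:holonomy},
\begin{equation}\label{eq:first2}
 \fint_B|U(x,z)-R^\Gamma(x,z)|\dd z\lesssim\int_0^{2r}\rho\fint_{B_\rho(x)}|\K_\Gamma|\dd\rho\lesssim\kappa_k(x).
\end{equation}
The first inequalities in \eqref{eq:first1} and \eqref{eq:first2} extend from $C^1$ to locally Lipschitz connection forms by mollification, since the transports converge locally uniformly and the curvatures converge almost everywhere with a local bound.

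Let $\HH_B=L^2(B,F)$ with the normalised measure, and let $U_B(x)f=\fint_BU(x,z)f(z)\dd z$. Then $U_B(x)U_B(x)^*=\fint_BU(x,z)U(x,z)^*\dd z$. Since $U(x,z)$ is a contraction and $R^\Gamma(x,z)$ is an isometry, \eqref{eq:first1} and \eqref{eq:first2} imply \eqref{eq:local}. As $\inf W>0$, $\kappa_\infty$ is infinite. Proposition~\ref{prop:glue} provides $\Xi$, and $\Theta=(\Xi\Xi^*)^{-1/2}\Xi$ is the required frame, by \eqref{eq:Xi} and \eqref{eq:chain}.
\end{proof}

The frame $\Theta$ lets us compare covariantly harmonic sections with harmonic functions. It takes over the part usually played by a Coulomb gauge.

\begin{lemma}\label{lem:harmonic}
Let $W$ be a weight with $|\K_\Gamma|\le W$, and let $B$ be a ball of radius $r=2^k$. There is $U\colon B\to\Lin(F,F)$ satisfying $\Delta_\Gamma U=0$ and \eqref{eq:local}.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $\delta=\fint_{4B}W$, so that $\delta\lesssim W$ on $4B$ and $r^2\delta\simeq w_k$ on $B$. Lemma~\ref{lem:first}, applied to the weight $W+\delta$, gives a frame with $|\D_\Gamma\Theta|^2\lesssim W$ on $4B$. By \eqref{eq:leibniz} and the Poincar\'e inequality, $P=\Theta^*\Theta$ satisfies $\fint_{4B}|P-P(x_0)|^2\lesssim r^2\delta$ for some $x_0\in4B$. The contraction $V=\Theta\,\Theta(x_0)^*$ of $F$ satisfies $m-|V|^2=\frac12|P-P(x_0)|^2$, and thus
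\[
 \fint_{4B}(m-|V|^2)+r^2\fint_{4B}|\D_\Gamma V|^2\lesssim r^2\delta .
\]
Let $U$ minimise $\int_{4B}|\D_\Gamma U|^2$ among the maps equal to $V$ on $\partial(4B)$. Then $\Delta_\Gamma U=0$ and $U\in W^{2,q}_\loc(4B)$ for every $q<\infty$. For $\xi\in F$ the function $|U\xi|^2$ is subharmonic, so $U$ is a contraction. By minimality, and by the Poincar\'e inequality applied to $|U-V|$, whose gradient is at most $|\D_\Gamma(U-V)|$, we have
\begin{equation}\label{eq:start}
 \fint_{4B}|\D_\Gamma U|^2\lesssim\delta,\qquad\fint_{4B}(m-|U|^2)\lesssim r^2\delta+\sqrt{r^2\delta}.
\end{equation}

\emph{Comparison.} Fix $x\in B$. For $\rho\le r$, write $B_\rho=B_\rho(x)$, $W_\rho=W_\rho(x)$ and $e(\rho)=\fint_{B_\rho}|\D_\Gamma U|^2$. Set $v=\Theta^*U$ and $\omega=\Theta^*\D_\Gamma U$, so that $|v|\le\sqrt m$ and $|\omega|=|\D_\Gamma U|$. By \eqref{eq:leibniz} and \eqref{eq:hodge},
\begin{equation}\label{eq:system}
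 |\D v-\omega|\lesssim\sqrt W,\qquad|\Div\omega|\lesssim\sqrt W|\omega|,\qquad|\dd\omega|\lesssim W+\sqrt W|\omega| .
\end{equation}
Let $h$ be harmonic in $B_\rho$ and equal to $v$ on $\partial B_\rho$; then $|h|\le\sqrt m$. We have
\[
 \int_{B_\rho}|\D(v-h)|^2=\int_{B_\rho}(\D v-\omega)\cdot\D(v-h)-\int_{B_\rho}\Div\omega\cdot(v-h),
\]
and therefore $\fint_{B_\rho}|\D(v-h)|^2\lesssim W_\rho+\sqrt{W_\rho\,e(\rho)}$. Moreover, on $B_{\rho/2}$ we have $|\D h|^2\lesssim\fint_{B_\rho}|\D v|^2\lesssim e(\rho)+W_\rho$. By Young's inequality, for $0<\theta\le1/2$,
\[
 e(\theta\rho)\le C_0\,e(\rho)+C_0\theta^{-2d}W_\rho ,
\]
with $C_0$ independent of $\theta$. We fix a power $\theta$ of $1/2$ such that $C_0\le\theta^{-1/2}$, and obtain
\begin{equation}\label{eq:decay}
 e(\theta\rho)\le\theta^{-1/2}e(\rho)+CW_\rho\qquad\text{for }0<\rho\le r .
\end{equation}

\emph{Lower bound.} We multiply \eqref{eq:decay} by $(\theta\rho)^2$ and sum over $\rho=\theta^jr$, $j\ge0$. Since $\theta^{3/2}<1$, we get from \eqref{eq:start} and \eqref{eq:wk}
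\[
 \int_0^r\rho\,e(\rho)\dd\rho\lesssim\sum_{j\ge0}(\theta^jr)^2e(\theta^jr)\lesssim r^2e(r)+\sum_{j\ge0}(\theta^jr)^2W_{\theta^jr}\lesssim\kappa_k(x).
\]
As $\Delta|U|^2=2|\D_\Gamma U|^2$, the mean value formula gives $\fint_{B_r}|U|^2-|U(x)|^2\lesssim\kappa_k(x)$. Together with \eqref{eq:start}, this shows that $m-|U(x)|^2\lesssim\sqrt{\kappa_k(x)}$ when $\kappa_k(x)\le1$. The matrix $\id_F-UU^*$ is non-negative and has trace $m-|U|^2$, so the first part of \eqref{eq:local} holds.

\emph{Gradient bound.} Assume that $MW(x)\le AW(x)$, which holds for almost every $x$, and let $\rho_0=\min\{r,W(x)^{-1/2}\}$. Then $W_\rho\lesssim\rho_0^{-2}$ for every $\rho$. Testing the identity $\Delta|U|^2=2|\D_\Gamma U|^2$ against a cut-off function on $B_{2\rho_0}$ gives $e(\rho_0)\lesssim\rho_0^{-2}$. Iterating \eqref{eq:decay}, we find
\[
 e(\rho)\lesssim\rho_0^{-2}(\rho_0/\rho)^{1/2}\qquad\text{for }\rho\le\rho_0 .
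\]
A compactly supported $1$-form is bounded pointwise by a multiple of the Riesz potential of order one of the norms of its divergence and exterior derivative. We apply this to $\omega$ multiplied by a cut-off function on $B_{\rho_0}$. With \eqref{eq:system} and the Cauchy--Schwarz inequality, this yields
\[
\begin{split}
 |\D_\Gamma U(x)|&\lesssim\fint_{B_{\rho_0}}|\omega|+\int_{B_{\rho_0}}\frac{W(y)+\sqrt{W(y)}\,|\omega(y)|}{|x-y|^{d-1}}\dd y\\
 &\lesssim\frac1{\rho_0}+\int_0^{\rho_0}\frac1{\rho_0^2}\Bigl(\frac{\rho_0}\rho\Bigr)^{1/4}\dd\rho\lesssim\frac1{\rho_0},
\end{split}
\]
which is the second part of \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Apply Proposition~\ref{prop:glue} to the maps given by Lemma~\ref{lem:harmonic}.
\end{proof}

\section{Construction of global gauges}\label{s:gauge}

We now pass to finitely many sections. The averaging argument is a Gaussian form of the projection method of Hardt and Lin \cite{HL}.

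\begin{proposition}\label{prop:finite}
There is $N=N(d,m,p)$ such that, for every locally Lipschitz $\Gamma$ with $\K_\Gamma\in L^p$, there is a frame $\Psi\colon\R^d\to\Lin(\R^N,F)$, belonging to $W^{2,q}_\loc$ for every $q<\infty$, with
\[
 \int_{\R^d}|\D_\Gamma\Psi|^{2p}+|\Delta_\Gamma\Psi|^p\lesssim\int_{\R^d}|\K_\Gamma|^p .
\]
\end{proposition}

\begin{proof}
If $\K_\Gamma=0$, we take a parallel frame. Otherwise $W=|\K_\Gamma|^\star$ is a weight by \eqref{eq:CR}. Let $\xi_1,\xi_2,\dots$ be the columns of the map $\Xi$ of Proposition~\ref{prop:pointwise}. Let $X$ be the random matrix whose $j$-th column is $\sum_ig_{ij}\xi_i$, $1\le j\le N$, where the $g_{ij}$ are independent standard Gaussian variables.

All the moments of a Gaussian vector are comparable. By dominated convergence, the series for $X$, $\D_\Gamma X$ and $\Delta_\Gamma X$ thus converge in $q$-th mean in $L^q_\loc$ for every $q<\infty$, and
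\begin{equation}\label{eq:moments}
 \mathbb E|X|^q\le C_{q,N},\qquad\mathbb E|\D_\Gamma X|^{2q}+\mathbb E|\Delta_\Gamma X|^q\le C_{q,N}W^q .
\end{equation}
By elliptic regularity, almost surely $X\in W^{2,q}_\loc$ for every $q<\infty$.

Let $\sigma(x)$ be the square root of the least eigenvalue of $X(x)X(x)^*$. The matrix $X(x)$ has the same law as $(\Xi\Xi^*)^{1/2}(x)X_0$, where $X_0$ is a standard Gaussian $m\times N$ matrix. Each diagonal entry of $(X_0X_0^*)^{-1}$ is the inverse squared distance from a row of $X_0$ to the span of the other rows, hence the inverse of a chi-squared variable with $N-m+1$ degrees of freedom. Consequently
\begin{equation}\label{eq:negative}
 \mathbb E\,\sigma(x)^{-q}\le C_{q,N}\qquad\text{for }0<q\le N-m .
\end{equation}
We take $N=m+d+\lceil20p\rceil$. Almost surely, $\sigma$ is locally Lipschitz and $\sigma^{-d}$ is locally integrable, so that $\sigma$ vanishes nowhere.

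Set $\Psi=f(X)$, where $f(X)=(XX^*)^{-1/2}X$. The map $f$ is $O(F)$-equivariant, and
\[
 |\D f(X)|+|\D^2f(X)|\lesssim(1+|X|)^3(1+\sigma^{-1})^5 .
\]
By \eqref{eq:chain}, \eqref{eq:moments}, \eqref{eq:negative} and H\"older's inequality, $\mathbb E(|\D_\Gamma\Psi|^{2p}+|\Delta_\Gamma\Psi|^p)\lesssim W^p$. We integrate over $\R^d$, use \eqref{eq:CR}, and select a realisation for which the integral does not exceed its mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $\Psi$ be given by Proposition~\ref{prop:finite}, and let $\omega=\Psi^*\D_\Gamma\Psi\in L^{2p}$. By \eqref{eq:hodge} and the Calder\'on--Zygmund inequality,
\begin{equation}\label{eq:CZ}
 \|\D\omega\|_{L^p}+\|\omega\|_{L^{2p}}^2\lesssim\|\Div\omega\|_{L^p}+\|\dd\omega\|_{L^p}+\|\omega\|_{L^{2p}}^2\lesssim\|\K_\Gamma\|_{L^p}.
\end{equation}
We have $P\omega=\omega$ and, by \eqref{eq:leibniz}, $\D P=\omega+\omega^*$. As $P(\D P)P=0$, the form $\omega P=P\omega P$ is skew-symmetric. Hence
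\[
 \widetilde\Gamma=\omega-\omega^*-\omega P
\]
is $\mathfrak o(N)$-valued. Moreover $\widetilde\Gamma\Psi^*=-\omega^*\Psi^*=-(\D_\Gamma\Psi)^*$, so \eqref{eq:summand} follows from \eqref{eq:leibniz}. Finally, \eqref{eq:gauge} follows from \eqref{eq:CZ} and the formulae for $\D P$ and $\widetilde\Gamma$.
\end{proof}

\section{Pull-backs of the universal connection}\label{s:universal}

The frame just constructed need not induce $\Gamma$. We correct it by means of the following abelian statement.

\begin{proposition}\label{prop:abelian}
There is $L=L(d,p)$ with the following property. If $\alpha\in L^{2p}$ is a real $1$-form on $\R^d$ with $\D\alpha\in L^p\cap L^q_\loc$ for every $q<\infty$, there is $z\in\bigcap_{q<\infty}W^{1,q}_\loc(\R^d,\C^L)$ such that
\[
 |z|=1,\qquad z^*\D z=\ii\alpha,\qquad\|\D z\|_{L^{2p}}^2\lesssim\|\D\alpha\|_{L^p}+\|\alpha\|_{L^{2p}}^2 .
\]
\end{proposition}

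The main step is to write $\dd\alpha$ as a sum of Jacobians. Representations by series of Jacobians go back to Coifman, Lions, Meyer and Semmes \cite{CLMS} in the Hardy space and to Hyt\"onen \cite{Hy} in $L^p$. We need a finite sum, for which we give a direct proof.

\begin{lemma}\label{lem:jacobian}
For $\alpha$ as in Proposition~\ref{prop:abelian}, there are $s,b\colon\R^d\to\R^\ell$, with $\ell=\ell(d,p)$, such that
\[
 \dd\alpha=\sum_{i=1}^\ell\dd b^i\wedge\dd s^i,\qquad|\D s|^2+|\D b|^2\lesssim|\D\alpha|^\star .
\]
\end{lemma}

\begin{proof}
We may assume that $V=|\D\alpha|^\star$ is not zero. Let $\mathcal X$ be the Banach space of $1$-forms $\gamma\in W^{1,1}_\loc$, modulo constant forms, for which $\|\gamma\|=\|\D\gamma/V\|_{L^\infty}$ is finite. Then $\|\alpha\|\le1$. For $k\in\Z$, the set $\Omega_k=\{MV>2^k\}$ is open and has finite measure. Let $\delta_k$ be the distance to its complement, and let $(\varphi_I)$ be the partition of unity associated with its Whitney cubes $I$ \cite[Ch.~VI]{St}.

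\emph{Decomposition into levels.} Let $\|\gamma\|\le1$. The Lipschitz truncation $\gamma^{(k)}$ is defined as $\gamma$ outside $\Omega_k$ and as $\sum_I\varphi_I\fint_I\gamma$ in $\Omega_k$. Since $M|\D\gamma|\le2^k$ outside $\Omega_k$, the standard estimates for this truncation (see \cite{AF}, \cite[Ch.~VI]{St}) show that it is Lipschitz, with $|\D\gamma^{(k)}|\lesssim2^k$, and that $|\D^2\gamma^{(k)}|\lesssim2^k/\delta_k$ in $\Omega_k$. The difference $\gamma_k=\gamma^{(k+1)}-\gamma^{(k)}$ vanishes outside $\Omega_k$ and satisfies
\[
 |\gamma_k|\lesssim2^k\delta_k,\qquad|\D\gamma_k|\lesssim2^k\mathbf 1_{\Omega_k},\qquad|\D^2\gamma_k|\lesssim2^k/\delta_{k+1}\ \text{ in }\Omega_{k+1}.
\]
By dominated convergence, $\sum_k\D\gamma_k=\D\gamma$ in $L^p$.

\emph{A single level.} Take cut-off functions $\zeta_I$, adapted to slightly enlarged Whitney cubes and equal to $1$ on the support of $\varphi_I$. Split the cubes into $\nu=\nu(d)$ families $\mathcal I_1,\dots,\mathcal I_\nu$, in each of which the $\zeta_I$ have disjoint supports. If $x^I$ is the centre of $I$, define $s_k,b_k\colon\R^d\to\R^{\nu d}$ by
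\[
 s_k^{c,j}=2^{k/2}\sum_{I\in\mathcal I_c}\zeta_I\,(x_j-x^I_j),\qquad b_k^{c,j}=2^{-k/2}\sum_{I\in\mathcal I_c}\varphi_I\,(\gamma_k)_j .
\]
Then $b_k\cdot\dd s_k=\gamma_k$. The map $s_k$ does not depend on $\gamma$, and $b_k$ is linear in $\gamma$. Both are Lipschitz, and
\begin{equation}\label{eq:levels}
\begin{gathered}
 |s_k|+|b_k|\lesssim2^{k/2}\delta_k,\qquad|\D s_k|+|\D b_k|\lesssim2^{k/2}\mathbf 1_{\Omega_k},\\
 |\D^2s_k|+|\D^2b_k|\lesssim2^{k/2}/\delta_{k+1}\quad\text{in }\Omega_{k+1}.
\end{gathered}
\end{equation}

\emph{Superposition.} Fix an integer $J\ge1$. For each residue class modulo $J$, sum the $s_k$ over that class, after subtracting their means on the unit ball, and do the same for the $b_k$. By \eqref{eq:levels} these series converge in $W^{1,2p}_\loc$. They define $s,b\colon\R^d\to\R^{J\nu d}$ with $|\D s|^2+|\D b|^2\lesssim MV$. Expanding the products, we get
\[
 \sum_i\dd b^i\wedge\dd s^i=\dd\gamma+\sum_{\substack{k<l\\k\equiv l\ (\mathrm{mod}\ J)}}\dd e_{kl},\qquad e_{kl}=b_l\cdot\dd s_k-s_l\cdot\dd b_k .
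\]
The form $e_{kl}$ vanishes outside $\Omega_l\subseteq\Omega_{k+1}$, and $\delta_l\le\delta_{k+1}$. By \eqref{eq:levels}, $|e_{kl}|\lesssim2^{(k+l)/2}\delta_l$, and $|\D e_{kl}|\lesssim2^{(k+l)/2}$ in $\Omega_l$. Thus $e_{kl}$ is Lipschitz on $\R^d$. Summing over the pairs above, for which $k\le l-J$, we obtain
\[
 \sum|\D e_{kl}|\le C2^{-J/2}\sum_l2^l\mathbf 1_{\Omega_l}\le2CA\,2^{-J/2}\,V,
\]
with $C$ independent of $J$. Hence $T\gamma=\sum e_{kl}$, summed modulo constants, defines a linear operator on $\mathcal X$, whose norm is at most $1/2$ for a suitable $J=J(d,p)$. We conclude by applying the construction to $\gamma=\frac12(\id+T)^{-1}\alpha$ and multiplying $b$ by $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:abelian}]
Let $\varrho\ge0$ be the square root of the centred cubic B-spline. It is of class $C^1$ and vanishes outside $(-2,2)$. For $t\in\R$ it satisfies $\sum_{k\in\Z}\varrho(t-k)^2=1$ and $\sum_{k\in\Z}k\,\varrho(t-k)^2=t$. Define $Z\colon\R^2\to\C^4$ by
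\[
 Z_j(\tau,t)=\sum_{k\equiv j\ (\mathrm{mod}\ 4)}\varrho(t-k)\,\mathrm e^{\ii k\tau}.
\]
At each point, each sum has at most one non-zero term. Therefore
\[
 |Z|=1,\qquad Z^*\D Z=\ii t\dd\tau,\qquad|\D Z-\ii t\,Z\dd\tau|\le C .
\]
With $s$ and $b$ from Lemma~\ref{lem:jacobian}, set $\beta=b\cdot\dd s$ and $z_0=\bigotimes_{i=1}^\ell Z(s^i,b^i)\in\C^{4^\ell}$. Then
\[
 |z_0|=1,\qquad z_0^*\D z_0=\ii\beta,\qquad|\D z_0-\ii\beta z_0|\lesssim|\D s|+|\D b| .
\]
The form $\alpha-\beta$ is closed, so it equals $\D\vartheta$ for some $\vartheta\in\bigcap_{q<\infty}W^{1,q}_\loc$. The map $z=\mathrm e^{\ii\vartheta}z_0$ satisfies $z^*\D z=\ii\alpha$ and $|\D z|^2\lesssim|\alpha|^2+|\D\alpha|^\star$. We conclude by \eqref{eq:CR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The lower bound follows from \eqref{eq:gauss}. Let $N$, $\Psi$, $P$ and $\widetilde\Gamma$ be given by Theorem~\ref{thm:gauge}. Write
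\[
 \widetilde\Gamma=\frac1\mu\sum_{a=1}^\mu\alpha_aE_a,\qquad\mu=\frac{N(N-1)}2,
\]
where the $E_a$ generate the rotations in the coordinate planes of $\R^N$ and the $\alpha_a$ are real $1$-forms. Let $z_a$ be given by Proposition~\ref{prop:abelian} for $\alpha_a$. Identify $\R^N$ with $\C\oplus\R^{N-2}$ so that $E_a$ is the multiplication by $\ii$ on $\C$, and define the isometric embedding
\[
 \Phi_a^*(\zeta,y)=(\zeta z_a,y)\in\C^L\oplus\R^{N-2}.
\]
Then $\Phi_a\,\D\Phi_a^*=\alpha_aE_a$. The block row $\Phi=\mu^{-1/2}(\Phi_1,\dots,\Phi_\mu)$ is therefore a frame inducing $\widetilde\Gamma$, and $\|\D\Phi\|_{L^{2p}}^2\lesssim\|\K_\Gamma\|_{L^p}$. By \eqref{eq:summand},
\[
 \Psi\Phi\,\D(\Phi^*\Psi^*U)=\Psi\,\D_{\widetilde\Gamma}(\Psi^*U)=\D_\Gamma U,
\]
so the frame $\Psi\Phi$ induces $\Gamma$. Its projection is $\Phi^*P\Phi$, whose derivative is $\lesssim|\D\Phi|+|\D P|$. The upper bound follows from \eqref{eq:gauge}.
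\end{proof}

\section{Traces and extensions on the half-space}\label{s:trace}

We keep the notation of Theorem~\ref{thm:trace}. Its part (i) is a particular case of the next proposition, whose proof follows the paths used in \cite{Ga,VSW}.

\begin{proposition}\label{prop:trace}
If $U\in W^{1,p}(Q,F)$ is bounded, its trace $u$ on $B$ satisfies
\[
 |u|^p_{W^{1-1/p,p}_\Gamma(B)}\lesssim\int_Q|\D_\Gamma U|^p+\|U\|_{L^\infty}^p\,\mathscr E .
\]
\end{proposition}

\begin{proof}
By approximation and Fatou's lemma, we may assume that $U$ is smooth on $\overline Q$. For $x,y\in B$ and $\theta,t\in[0,1]$, let
\[
 z_{\theta,t}=\bigl((1-\theta)x+\theta y,\ t|x-y|/2\bigr)\in\overline Q .
\]
The measure $\dd\mu=|x-y|^{1-n}\dd x\dd y$ on $B\times B$ has mass $\lesssim r^{n+1}$. Taking $(1-\theta)x+\theta y$ and $x-y$ as new variables and using polar coordinates for the latter, we get
\begin{equation}\label{eq:change}
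 \|f(z_{\theta,t})\|_{L^a(\mu)}\lesssim t^{-1/a}\|f\|_{L^a(Q)}\qquad\text{for }a\in\{p,q\}.
\end{equation}
We apply \eqref{eq:ftc} to the segments joining $x$ and $y$ to $z_{1/2,1}$, and \eqref{eq:holonomy} to the triangle that they span, which lies in the rectangle described by the $z_{\theta,t}$. The operator norm of a difference of two isometries is at most $2$, and is hence controlled by its own square root. Therefore
\[
\begin{split}
 \frac{|u(x)-R^\Gamma(x,y)u(y)|}{|x-y|}\lesssim{}&\int_0^1|\D_\Gamma U(z_{t/2,t})|+|\D_\Gamma U(z_{1-t/2,t})|\dd t\\
 &+\|U\|_{L^\infty}\Bigl(\int_0^1\!\!\int_0^1|\K_\Gamma(z_{\theta,t})|\dd\theta\dd t\Bigr)^{1/2}.
\end{split}
\]
Since $p,q>1$, Minkowski's inequality and \eqref{eq:change} bound the first integral in $L^p(\mu)$ by $C\|\D_\Gamma U\|_{L^p(Q)}$ and the double integral in $L^q(\mu)$ by $C\|\K_\Gamma\|_{L^q(Q)}$. As $p/2\le q$, we conclude by H\"older's inequality.
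\end{proof}

For the extension we need an equivariant version of the singular retraction of Hardt and Lin. We let it depend on a point of the Stiefel manifold $\mathcal S=\{X\in\Lin(\R^N,F):XX^*=\id_F\}$, on which $G$ acts freely. Let $\delta>0$ be such that the nearest point projection $\Pi$ on $\N$ is smooth where $\dist(\cdot,\N)<3\delta$. Let $\lambda=\max_{v\in\N}|v|$, and let $\mathcal D\subset F$ be the ball of radius $\lambda+3\delta$ centred at $0$.

\begin{lemma}\label{lem:retraction}
There is a $G$-equivariant map $\varpi\in W^{1,p}(\mathcal S\times\mathcal D,\N)$ such that $\varpi(X,v)=\Pi(v)$ when $\dist(v,\N)<2\delta$.
\end{lemma}

\begin{proof}
Equivariant maps correspond to sections of a smooth bundle with fibre $\N$ over the manifold $(\mathcal S\times F)/G$. Take a fine smooth triangulation of this manifold, and a finite subcomplex covering the image of $\mathcal S\times\overline{\mathcal D}$. The map $\Pi$ defines a section on the closed simplices that meet $\{\dist(v,\N)\le2\delta\}$. The bundle is trivial over each simplex and $\N$ is $(\lfloor p\rfloor-1)$-connected, so this section has a Lipschitz extension to the $\lfloor p\rfloor$-skeleton.

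We extend it to the remaining simplices by increasing dimension, homogeneously of degree zero about the barycentre in a trivialisation. On a simplex of dimension greater than $p$, the homogeneous extension of a $W^{1,p}$ map on the boundary belongs to $W^{1,p}$ and has that map as its trace. The resulting section is thus of class $W^{1,p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}\,(ii)]
Parallel transport along vertical lines gives a smooth $G$-valued gauge transformation after which $\Gamma_{n+1}=0$. The even reflection of $\Gamma$ is then locally Lipschitz on $\R^{n+1}$, and the norm of its curvature is even. Proposition~\ref{prop:finite} with the exponent $q$ provides a frame $\Psi$. By H\"older's inequality and by Proposition~\ref{prop:trace} applied to its columns,
\begin{equation}\label{eq:frametrace}
 \int_Q|\D_\Gamma\Psi|^p+|\Psi|^p_{W^{1-1/p,p}_\Gamma(B)}\lesssim\mathscr E .
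\end{equation}
With $R=R^\Gamma(x,y)$, we have
\[
 \Psi(x)^*u(x)-\Psi(y)^*u(y)=\Psi(x)^*\bigl(u(x)-Ru(y)\bigr)+\bigl(\Psi(x)-R\Psi(y)\bigr)^*Ru(y).
\]
This controls the ordinary Gagliardo seminorm of $\Psi^*u$. We extend $\Psi^*u$ to $Q$ by Gagliardo's theorem, project the extension on the closed ball of radius $\lambda$, and multiply it by $\Psi$. We obtain $V\colon Q\to F$ with trace $u$, such that $|V|\le\lambda$ and
\begin{equation}\label{eq:linear}
 \int_Q|\D_\Gamma V|^p\lesssim|u|^p_{W^{1-1/p,p}_\Gamma(B)}+\mathscr E .
\end{equation}

By mollification and averaging over $G$, the map $\varpi$ of Lemma~\ref{lem:retraction} is the limit in $W^{1,p}$ of equivariant maps $\varpi_j\in C^\infty(\mathcal S\times\overline{\mathcal D},F)$ equal to $\Pi(v)$ when $\dist(v,\N)\le\delta$. Let $\eta\colon F\to[0,1]$ be smooth and $G$-invariant, equal to $0$ on $\N$ and to $1$ where $\dist(\cdot,\N)\ge\delta/2$. Let $g\in O(N)$ and $\xi\in B_{\delta/2}(0)\subset\R^N$ be independent and uniformly distributed, and set
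\[
 Y=\bigl(\Psi g,\ V+\eta(V)\Psi\xi\bigr),\qquad U_j=\varpi_j(Y).
\]
Each $U_j$ has trace $u$, and $|\D_\Gamma Y|\lesssim|\D_\Gamma\Psi|+|\D_\Gamma V|$.

At a point where $\dist(V,\N)<\delta/2$, we have $U_j=\Pi(V+\eta(V)\Psi\xi)$, independently of $j$. At any other point, the law of $Y$ has a uniformly bounded density on $\mathcal S\times\mathcal D$. By \eqref{eq:chain} and Fubini's theorem,
\begin{gather*}
 \mathbb E\int_Q|\D_\Gamma U_j|^p\lesssim\bigl(1+\|\varpi_j\|_{W^{1,p}}^p\bigr)\int_Q|\D_\Gamma\Psi|^p+|\D_\Gamma V|^p,\\
 \mathbb E\int_Q|U_j-U_l|^p+|\D_\Gamma(U_j-U_l)|^p\lesssim\|\varpi_j-\varpi_l\|_{W^{1,p}}^p\int_Q1+|\D_\Gamma\Psi|^p+|\D_\Gamma V|^p .
\end{gather*}
Likewise $\mathbb E\int_Q|U_j-\varpi(Y)|^p\to0$. Hence a subsequence of $(U_j)$ converges almost surely in $W^{1,p}(Q,F)$ to $U=\varpi(Y)$, which takes its values in $\N$ and has trace $u$. By Fatou's lemma, \eqref{eq:frametrace} and \eqref{eq:linear}, some choice of $(g,\xi)$ gives the required estimate.
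\end{proof}

\section{Universal connections on a manifold}\label{s:manifold}

Frames can be glued by juxtaposition, so Theorem~\ref{thm:universal} extends to arbitrary bundles with constants that do not depend on their topology.

\begin{theorem}\label{thm:manifold}
Let $\mathcal M$ be a closed Riemannian manifold of dimension $d\ge2$, let $m\ge1$ and let $1<p<\infty$. There exist $N$ and $C$, depending only on $\mathcal M$, $m$ and $p$, such that every smooth metric connection $K$ on a Riemannian vector bundle $\mathcal E$ of rank $m$ over $\mathcal M$ is induced by a frame $\Psi\colon\mathcal M\times\R^N\to\mathcal E$ with
\[
 \int_{\mathcal M}|\D(\Psi^*\Psi)|^{2p}\le C\Bigl(1+\int_{\mathcal M}|\K_K|^p\Bigr).
\]
\end{theorem}

The additive constant cannot be removed in general, as flat connections with non-trivial holonomy show.

\begin{proof}
Take finitely many charts defined near $\overline{B_2}\subset\R^d$, such that the images of $B_1$ cover $\mathcal M$. Over each of them $\mathcal E$ is trivial and $K$ has a connection form $\Gamma$. Let $\chi\in C_c^\infty(B_2,[0,1])$ be equal to $1$ exactly on $\overline{B_1}$. For $a\in B_1$, define $f_a\colon\R^d\to B_2$ by
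\[
 f_a(x)=\chi(x)x+(1-\chi(x))a .
\]
The form $f_a^*\Gamma$ agrees with $\Gamma$ on $B_1$, and $|\K_{f_a^*\Gamma}|\lesssim\mathbf 1_{B_2}|\K_\Gamma|\circ f_a$. There is $r_0>1$ such that $|\D f_a-\id|\le1/2$ on $B_{r_0}$ for all $a$, and $1-\chi$ is bounded away from $0$ outside $B_{r_0}$. Changing variables in $x$ on $B_{r_0}$ and in $a$ elsewhere, we find
\[
 \int_{B_1}\int_{\R^d}|\K_{f_a^*\Gamma}|^p\dd x\dd a\lesssim\int_{B_2}|\K_\Gamma|^p .
\]
For a suitable $a$, Theorem~\ref{thm:universal} and \eqref{eq:gauss} thus give, on the image of $B_1$ in the $i$-th chart, a frame $\Psi_i$ inducing $K$ with $\int|\D_K\Psi_i|^{2p}\lesssim\int_{\mathcal M}|\K_K|^p$.

Take smooth functions $\eta_i$ supported in these images with $\sum_i\eta_i^2=1$, and let $\Psi$ be the block row $(\eta_i\Psi_i)_i$. It is a frame, and for every section $U$,
\[
 \Psi\,\D(\Psi^*U)=\sum_i\bigl(\eta_i^2\,\D_KU+\eta_i\,\D\eta_i\,U\bigr)=\D_KU .
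\]
The estimate follows from $|\D(\Psi^*\Psi)|\le2|\D_K\Psi|\lesssim1+\sum_i|\eta_i||\D_K\Psi_i|$.
\end{proof}

\end{document}
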